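\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{subclaim}[theorem]{Subclaim}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wec}[1]{{\mathbf{#1}}}

\begin{document}

\title{Axiomatic formations of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a first-order axiomatizable formation of groups is a variety
if its members are solvable of derived length at most $4$, or are solvable of
finite exponent. We show that $4$ cannot be replaced by $5$. This settles the
solvable case of a question of Gaglione and Spellman.
\end{abstract}

\maketitle

\section{Introduction}

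In Problem 14.32 of the Kourovka Notebook \cite{kourovka}, Gaglione and
Spellman asked whether every first-order axiomatizable formation of groups is a
variety. A formation is a class closed under homomorphic images and finite
subdirect products. By Birkhoff's theorem, the question amounts to this one:
If such a class is first-order axiomatizable, must it be closed under subgroups?

Kearnes \cite{kearnes} showed that it need not be. He found a counterexample
inside every variety that contains a finite nonsolvable group. In the other
direction, the answer is affirmative for nilpotent groups, by a theorem of
Kearnes and Rasstrigin \cite{KR} on supernilpotent algebras. The solvable groups
lie between these two results. To our knowledge the question has remained open
for them, even inside the variety generated by $S_3$.

We settle the solvable case. The answer is affirmative up to derived length $4$,
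and it is affirmative in every derived length for groups of finite exponent.
Our starting point is the idea of \cite{KR}. One forms a group of cubes whose
last vertex is confined to a subgroup while the other vertices range over the
whole group, and one recovers the last vertex from the others. Without
nilpotence this recovery can fail in every finite dimension. We show that
for metabelian groups it succeeds in an ultraproduct of cubes of growing
dimension. A second construction handles the upper layers of the derived series.

The last section shows that the bound $4$ is exact. It contains an axiomatic
formation $\F$ and a group $G\in\F$ with these properties:
\begin{enumerate}
\item Every member of $\F$ is solvable of derived length at most $5$.
\item $G$ is finitely generated, and $G'$ has finite exponent.
\item Some subgroup of $G$ is not in $\F$.
\end{enumerate}

\section{Discussion}

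A \emph{formation} will be a nonempty class of groups, finite or infinite, that
is closed under homomorphic images and finite subdirect products. It is
\emph{axiomatic} if it is the class of models of a set of first-order sentences
in the language of groups. Our two results are the following.

\begin{theorem}\label{main}
Let $\F$ be an axiomatic formation. Suppose that each member of $\F$ is solvable,
and has either derived length at most $4$ or finite exponent.
Then $\F$ is a variety.
\end{theorem}

\begin{theorem}\label{example}
There is an axiomatic formation of solvable groups of derived length at most $5$
that is not a variety.
\end{theorem}

\subsection{\sc Varieties with no other axiomatic subformations.}
Together the two theorems give:

\begin{corollary}
Every axiomatic formation of solvable groups of derived length at most $d$ is a
variety if and only if $d\leq 4$.
\end{corollary}

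Kearnes's theorem \cite{kearnes} says that a variety of groups with a finite
nonsolvable member contains an axiomatic formation that is not a variety.
Theorem~\ref{main} supplies the converse for the variety generated by a finite
group.

\begin{corollary}
A finite group is solvable if and only if every axiomatic formation contained in
the variety it generates is itself a variety.
\end{corollary}

For arbitrary varieties the converse is false, since all finite groups in the
variety of Theorem~\ref{example} are solvable.

\subsection{\sc Formations versus axiomatic formations.}
P.~M.~Neumann \cite{neumann} proved that formations of finite nilpotent groups
are closed under subgroups. Bryant, Bryce and Hartley \cite{BBH} proved that a
formation containing a finite group $G$ contains every supplement in $G$ to a
nilpotent normal subgroup. Theorem~3.1 of \cite{KR} extends both results to
arbitrary algebras.

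None of these results needs axiomatizability, but ours does. In a finite
subdirect power of $S_3$ no chief factor of order $3$ is central. Hence the
formation generated by $S_3$ does not contain $\Z_3$. By Theorem~\ref{main},
every axiomatic formation containing $S_3$ does contain $\Z_3$: intersect it
with the variety of metabelian groups.

Two more ideas from the literature play a part below. The passage to eventually
constant sequences in Subsection~\ref{finish} is the device by which
Kogalovski\u{\i} \cite{kogalovskii} obtains subalgebras from infinite subdirect
powers. Claim~\ref{reduce} was suggested by a theorem of Nikolov and Segal
\cite{NS}, that a finite solvable group is a quotient of every one-relator group
with sufficiently many generators. Their theorem is not used in the proof.

\subsection{\sc Tools from logic.}
An axiomatic class is closed under ultraproducts and elementary equivalence.
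A formula is \emph{positive} if it is built from equations using only
$\wedge,\vee,\forall,\exists$. Positive formulas are preserved by surjective
homomorphisms. We shall cite two classical theorems.
\begin{enumerate}
\item (Lyndon \cite{lyndon}.) An axiomatic class that is closed under
homomorphic images can be axiomatized by positive sentences.
\item (Vaught; see \cite[\S6]{FV}.) A sentence that holds in
$\prod_{i\in I_0}A_i$ for every finite nonempty $I_0\subseteq I$ also holds in
$\prod_{i\in I}A_i$.
\end{enumerate}

We say that $\F$ \emph{has fibre products over} a group $Q$ if, for every
nonempty countable family of surjections $\pi_i\colon G_i\to Q$ with $G_i\in\F$,
the group
\[
\Bigl\{(g_i)\in\prod G_i \;\Bigm|\; \pi_i(g_i)\text{ does not depend on }i\Bigr\}
\]
is in $\F$.

\begin{lemma}\label{fibre}
An axiomatic formation has fibre products over every finite group. In
particular, it is closed under countable direct products.
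\end{lemma}

\begin{proof}
Expand each $G_i$ by predicates for the finitely many fibres of $\pi_i$. In a
direct product of these structures, the fibre product is the union of the
predicates. So, for each axiom of the formation, a single sentence says that the
fibre product satisfies that axiom. Finite fibre products are subdirect, so this
sentence holds in all finite subproducts. Now apply Vaught's theorem.
\end{proof}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and $G^{(i)}$ for the $i$-th
derived subgroup of $G$.

\section{The proof of Theorem~\ref{main}}

Throughout this section $\F$ is an axiomatic formation. Solvability of its
members is not assumed until Subsection~\ref{finish}.

\subsection{\sc The two lowest layers.}
We first recall the abelian case of \cite[Theorem~3.1]{KR}.

\begin{lemma}\label{abelian}
If $G\in\F$ and $G=BN$, where $B$ is a subgroup and $N$ is an abelian normal
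subgroup, then $B\in\F$.
\end{lemma}

\begin{proof}
The triples $(bn_1,bn_2,bn_1n_2)$ with $b\in B$ and $n_1,n_2\in N$ form a
subdirect subgroup of $G^3$. Sending such a triple to
$(bn_1)(bn_1n_2)^{-1}(bn_2)=b$ is a homomorphism onto $B$.
\end{proof}

This proof reads off the fourth vertex of a square from the other three. We now
pass to higher dimensions. The vertices of the $k$-cube are the subsets
$S\subseteq\{1,\dots,k\}$, and $\emptyset$ is the vertex to be recovered. For a
tuple $\wec a=(a_1,\dots,a_k)$ of group elements, put
\[
a_S=\prod_{j\in S}a_j,
\]
with the factors in increasing order of $j$. Thus $a_\emptyset=1$.

\begin{lemma}\label{cube}
Let $M$ be a metabelian group, let $r\geq1$, and let $k\geq 2r+1$. Given
$\wec a^1,\dots,\wec a^r\in M^k$ and $\epsilon_1,\dots,\epsilon_r\in\{1,-1\}$, put
\[
u_S=(a^1_S)^{\epsilon_1}\cdots(a^r_S)^{\epsilon_r}.
\]
If $u_S$ has the same value $h$ for all $S\neq\emptyset$, then $h=1$.
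\end{lemma}

\begin{proof}
We may assume that $k=2r+1$. By the Krasner--Kaloujnine embedding \cite{KK}, $M$
is a subgroup of the unrestricted wreath product $M'\wr(M/M')$. So we may assume
that $M=T\rtimes Y$ with $T$ and $Y$ abelian. Write $T$ additively, as a left
$Y$-module, and write $g=(\partial g,\bar g)$. Then
\[
\partial(gg')=\partial g+\bar g\,\partial g',\qquad
\partial(g^{-1})=-\bar g^{-1}\partial g .
\]
Since $\bar u_{\{1,2\}}=\bar u_{\{1\}}\bar u_{\{2\}}$, we have $\bar h=1$. It
remains to show that $\partial h=0$.

The displayed rules give
$\partial u_S=\sum_i\epsilon_i\gamma^i_S\,\partial(a^i_S)$, where
$\gamma^i_S\in Y$ is a product of elements $(\bar a^{i'}_S)^{\pm1}$ whose indices
and exponents do not depend on $S$. As $Y$ is abelian,
$\gamma^i_S=\prod_{l\in S}\gamma^i_l$ for suitable $\gamma^i_l\in Y$.
Expanding $\partial(a^i_S)$ as well, we get
$\partial u_S=\sum_{i=1}^r\sum_{j=1}^k f_{ij}(S)$, where
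\[
f_{ij}(S)=
\begin{cases}
\epsilon_i\,\gamma^i_S\Bigl(\prod_{l\in S,\ l<j}\bar a^i_l\Bigr)\partial a^i_j
 & \text{if } j\in S,\\
0 & \text{if } j\notin S.
\end{cases}
\]
Consequently, for $l\notin S$,
\begin{equation}\label{shift}
f_{ij}(S\cup\{l\})=
\begin{cases}
\gamma^i_l\,\bar a^i_l\,f_{ij}(S) & \text{if } l<j,\\
\gamma^i_l\,f_{ij}(S) & \text{if } l>j.
\end{cases}
\end{equation}

Put $\rho_i=\gamma^i_i\bar a^i_i$ and $\rho_{r+i}=\gamma^i_{r+i}$ for
$1\le i\le r$, and put $\rho_k=1$. For a function $f$ from the cube to $T$,
define
\[
\Lambda(f)=\sum_S(-1)^{|S|}\Bigl(\prod_{l\in S}\rho_l^{-1}\Bigr)f(S).
\]
Suppose there is an $l$ such that $f(S\cup\{l\})=\rho_lf(S)$ whenever
$l\notin S$. Then the terms cancel in pairs, and $\Lambda(f)=0$. By
\eqref{shift} this applies to $f_{ij}$, with $l=i$ if $j>i$ and with $l=r+i$ if
$j\leq i$. It also applies to constant functions, with $l=k$.

Hence $\Lambda(f)=0$ for $f(S)=\partial u_S-\partial h$. This function vanishes
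at every nonempty $S$, so $0=\Lambda(f)=f(\emptyset)=-\partial h$.
\end{proof}

\begin{theorem}\label{base}
If $G\in\F$ and $G=BM$, where $B$ is a subgroup and $M$ is a metabelian normal
subgroup, then $B\in\F$.
\end{theorem}

\begin{proof}
Let $N=M'$. Let $D_k$ be the set of tuples
\[
(b\,a_S\,n_S)_{S\neq\emptyset}\in G^{2^k-1},
\qquad b\in B,\quad \wec a\in M^k,\quad n_S\in N.
\]
This is a subgroup, because $M/N$ is abelian and $M$ is normal. It is subdirect,
because $G=BM$. So $D_k\in\F$.

Let $D^*$ be an ultraproduct of the $D_k$ over a nonprincipal ultrafilter. Then
$D^*\in\F$. It contains the corresponding ultrapower $B^*$ of $B$, embedded
diagonally. It also contains the ultraproduct $N^{\#}$ of the groups
$N^{2^k-1}$, as an abelian normal subgroup.

Let $X$ be the set of elements of $D^*$ represented by sequences whose $k$-th
term has the form $(a_S)_{S\ne\emptyset}$ with $\wec a\in M^k$. This set is
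invariant under conjugation by $B^*$, so $H=B^*\langle X\rangle$ is a subgroup in
which $\langle X\rangle$ is normal. We have $D^*=HN^{\#}$, so $H\in\F$ by
Lemma~\ref{abelian}.

Suppose that a product $x_1^{\epsilon_1}\cdots x_r^{\epsilon_r}$ of elements of
$X$ and their inverses lies in $B^*$. For almost all $k$ we have $k\geq 2r+1$,
and the $k$-th term of the product is a constant tuple. By Lemma~\ref{cube} that
tuple is trivial. Thus $\langle X\rangle\cap B^*=1$, and $B^*$ is a retract of
$H$. Therefore $B^*\in\F$, and so $B\in\F$.
\end{proof}

Theorem~\ref{base} with $M=G$ already proves Theorem~\ref{main} for metabelian
groups.

\subsection{\sc The upper layers.}
The next theorem removes one abelian layer, whatever lies below it. Its price is
a finiteness condition on the group above that layer.

\begin{theorem}\label{layer}
Let $G\in\F$ and $G=BM$, where $M$ is a normal subgroup and $B$ is a subgroup
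containing $M'$. Put $K=B\cap M$ and $Q=G/M$. Assume that $Q$ is finite or
finitely generated abelian, and that $\F$ has fibre products over $Q$.

Let $\mathbf G$ be an expansion of the pair $(G,B)$ to a countable language,
possibly with further sorts. Let $\Omega$ be a set of symbols of this language,
each naming either an operation $G^n\to K$ or an element of $B$.

Then there are a structure $\mathbf G^*\equiv\mathbf G$ and a subgroup
$H\leq B^*$ such that $H\in\F$ and $H$ is closed under $\Omega$.
\end{theorem}

Here and below a star denotes interpretation in $\mathbf G^*$. A subgroup that is
closed under $\Omega$ is understood to contain the constants in $\Omega$.

\begin{proof}
The subgroup $K$ is normalized by $B$. It is also normalized by $M$, since
$M'\le K\le M$. So $K$ is normal, and $G/K=A_G\rtimes Q$, where $A_G=M/K$ and we
identify $B/K$ with $Q$. We regard $A_G$ as a left module over $R=\Z Q$. This
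ring is countable and satisfies the ascending chain condition on right ideals.

Add a predicate for $M$ to the language, and add to $\Omega$ constants for a
transversal of $K$ in $B$. After passing to a countable elementary substructure,
which does not change $Q$, we may assume that $\mathbf G$ is countable.

A \emph{frame} is a group $D\in\F$ equipped with an $R$-module $A_D$, a
surjection $\pi_D\colon D\to A_D\rtimes Q$, and an interpretation of $\Omega$,
such that:
\begin{enumerate}
\item the operations in $\Omega$ take their values in $\ker\pi_D$, and
\item $\pi_D$ sends each constant in $\Omega$ to the same element of $Q$ as the
quotient map of $G$ does.
\end{enumerate}
Thus $G$ is a frame, and $B=\pi_G^{-1}(Q)$. The constants map onto $Q$. Hence any
subgroup $D_0\in\F$ of a frame $D$ that is closed under $\Omega$ is again a frame,
with $A_{D_0}=\pi_D(D_0)\cap A_D$.

A \emph{map of frames} is a surjective homomorphism $\phi\colon D\to E$ that
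preserves $\Omega$ and satisfies
$\pi_E\phi=(\bar\phi\times\mathrm{id}_Q)\pi_D$ for some $R$-linear map
$\bar\phi\colon A_D\to A_E$. This $\bar\phi$ is necessarily surjective.

For a right ideal $I$ of $R$, let $IA_E$ be the additive subgroup generated by
the elements $ca$ with $c\in I$ and $a\in A_E$. Say that $D$ \emph{$m$-reduces $E$
modulo $I$} if, for all $a_1,\dots,a_m\in A_D$, there is a map of frames
$\phi\colon D\to E$ with $\bar\phi(a_1),\dots,\bar\phi(a_m)\in IA_E$.

\begin{claim}\label{reduce}
For every right ideal $I$, every $m\geq1$, and every countable frame $E$, some
countable frame $m$-reduces $E$ modulo $I$.
\end{claim}

For a given $I$ it suffices to treat $m=1$. Indeed, put $E_0=E$, and let $E_i$
$1$-reduce $E_{i-1}$ modulo $I$. Then $E_m$ $m$-reduces $E$ modulo $I$. We deal
with one element at each of the $m$ steps, and linear maps preserve what earlier
steps have achieved.

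The claim is trivial for $I=R$. By Noetherian induction we may assume that
$I\neq R$ and that the claim holds for all larger right ideals. For each
$c\in R\setminus I$, choose a countable frame $D_c$ that $1$-reduces $E$ modulo
$I+cR$. Note that $(I+cR)A_E=IA_E+cA_E$, and recall that the maps $\bar\phi$ are
surjective. We obtain:
\begin{equation}\label{correct}
\parbox{0.82\textwidth}{for each $e\in A_{D_c}$ there are $z\in A_{D_c}$ and a map
of frames $\phi\colon D_c\to E$ such that $\bar\phi(e+cz)\in IA_E$.}
\end{equation}

For $x=(c,n)\in(R\setminus I)\times\N$, put $D_x=D_c$. Let $P$ be the fibre
product of all the $D_x$ over $Q$. With $\Omega$ acting coordinatewise, $P$ is a
frame with $A_P=\prod_xA_{D_x}$. The projections $P\to D_x$ are maps of frames.

Call $a\in A_P$ \emph{small} if there are a coordinate $x$ and a map of frames
$\phi\colon D_x\to E$ with $\bar\phi(a(x))\in IA_E$. Call a submodule of
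$A_P\times A_P$ \emph{thin} if each of its elements has at least one small
component. The zero submodule is thin, and so is the union of a chain of thin
submodules.

\begin{subclaim}\label{extend}
Let $U$ be a countable thin submodule, and let $a\in A_P$. Then there is
$\theta\in A_P$ such that $U+R(a,\theta)$ is thin. The same holds with
$(\theta,a)$ in place of $(a,\theta)$.
\end{subclaim}

Choose an injection $u\mapsto n_u$ from $U$ to $\N$. For $u=(u_1,u_2)\in U$ and
$c\notin I$, let $x=(c,n_u)$. Apply \eqref{correct} to $e=u_2(x)$, and let
$\theta(x)$ be the resulting $z$. Different pairs $(u,c)$ use different
coordinates. At all unused coordinates put $\theta(x)=0$.

Consider an element $u+c(a,\theta)$. If $c\notin I$, its second component is
small by construction. If $c\in I$, then adding $ca$ or $c\theta$ to a small
component of $u$ leaves it small. This proves the first statement of the
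subclaim, and the second is symmetric.

\medskip

We now construct a chain $P_0\le P_1\le\cdots$ of countable elementary subgroups
of $P$, each closed under $\Omega$, and a chain $U_0\le U_1\le\cdots$ of countable
thin submodules. Choose $P_0$ so that it projects onto every $D_x$. This is
possible because there are countably many $D_x$, and each is countable. Given
$P_n$, apply Subclaim~\ref{extend} countably many times to enlarge $U_{n-1}$
(where $U_{-1}=0$) to a countable thin $U_n$ whose two projections both contain
$A_{P_n}$. Then choose $P_{n+1}\geq P_n$ so that $A_{P_{n+1}}$ contains both
projections of $U_n$.

Let $\tilde P=\bigcup P_n$ and $U=\bigcup U_n$. Then $\tilde P$ is an elementary
subgroup of $P$, so it is a frame. The module $U$ is thin, and it is subdirect in
$A_{\tilde P}\times A_{\tilde P}$. Define
\[
D=\bigl\{(g_1,g_2)\in\tilde P^2 \bigm|
\pi_P(g_i)=(a_i,q)\text{ for some }(a_1,a_2)\in U,\ q\in Q\bigr\}.
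\]
This is a countable subdirect subgroup of $\tilde P^2$, so it is in $\F$. It is
closed under $\Omega$, and it is a frame with $A_D=U$. Given $u\in U$, pick a small
component of $u$, and a coordinate $x$ and a map $D_x\to E$ that witness its
smallness. The composite $D\to\tilde P\to D_x\to E$ is a map of frames that
carries $u$ into $IA_E$. This proves Claim~\ref{reduce}.

\medskip

Apply the claim with $I=0$ and $E=G$. For each $m$ we obtain a frame $D_m$, any
$m$ elements of which are sent into $B$ by some map of frames $D_m\to G$. Let
$D^{\#}$ be an ultraproduct of the $D_m$ over a nonprincipal ultrafilter, and let
$\mathbf G^{\#}$ be the corresponding ultrapower of $\mathbf G$. Then
$D^{\#}\in\F$. For each finite $Z\subseteq D^{\#}$, an ultraproduct of maps of
frames gives a homomorphism $\phi_Z\colon D^{\#}\to G^{\#}$ that preserves
$\Omega$ and sends $Z$ into $B^{\#}$.

Take an ultrafilter on the set of all such $Z$ that contains each set
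$\{Z\mid d\in Z\}$, $d\in D^{\#}$. Let $\mathbf G^*$ be the ultrapower of
$\mathbf G^{\#}$ over it. The maps $\phi_Z$ together induce a homomorphism
$D^{\#}\to G^*$ that preserves $\Omega$ and has its image in $B^*$. This image is
the required $H$.
\end{proof}

\begin{corollary}\label{finiteQ}
Let $G\in\F$ and $G=BM$, where $M$ is a normal subgroup of finite index and $B$
is a subgroup containing $M'$. Then $B\in\F$.
\end{corollary}

\begin{proof}
By Lemma~\ref{fibre}, Theorem~\ref{layer} applies. Let $T$ be a transversal of
$K$ in $B$. It is finite. Take a countable family of Skolem functions for the
group $B$. For each such $f$, write $f(\wec b)=f^\circ(\wec b)\,t$ with
$f^\circ(\wec b)\in K$ and $t\in T$, and give $f^\circ$ the value $1$ on tuples
not in $B$. Name the functions $f$ and $f^\circ$ in the language. Let $\Omega$
consist of the $f^\circ$ and the elements of $T$.

The resulting $H\le B^*$ is closed under every $f$, because $T$ is finite. So $H$
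is an elementary subgroup of $B^*$, and $B\equiv B^*\equiv H\in\F$.
\end{proof}

\begin{corollary}\label{abelianQ}
$\F$ has fibre products over every abelian group.
\end{corollary}

\begin{proof}
Such a fibre product $B$ contains the derived subgroup of the direct product $G$.
We have $G\in\F$ by Lemma~\ref{fibre}. Apply Corollary~\ref{finiteQ} with $M=G$.
\end{proof}

\subsection{\sc Removing existential quantifiers.}\label{finish}
Now let $\F$ satisfy the hypotheses of Theorem~\ref{main}.

\begin{claim}\label{witness}
Let $\psi$ be a positive formula such that
$\F\models\forall\wec x\,\exists\wec y\,\psi(\wec x,\wec y)$. If $G\in\F$ and
$\wec g$ is a tuple from $G$, then $G\models\psi(\wec g,\wec b)$ for some tuple
$\wec b$ from the subgroup $B=\langle\wec g\rangle$.
\end{claim}

\begin{proof}
Identify $G$ with the group of constant sequences in $G^{\N}$. Let $J$ be the
normal subgroup of sequences with finite support. Put
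\[
C=BJ,\qquad M_i=J\,(G^{(i)})^{\N},\qquad P_i=BM_i .
\]
Then $P_0=G^{\N}\in\F$. Each $M_i$ is normal in $G^{\N}$, and we have
$P_i=P_{i+1}M_i$ and $M_i'\le P_{i+1}$. The group $P_i/M_i$ is a quotient of $B$.
Also, any finitely many elements of $C$ have their $j$-th entries in $B$ for all
large $j$.

\medskip
\noindent\emph{Case 1: $G$ has finite exponent.}
Then $B$ is finite, being finitely generated, solvable and periodic.
Corollary~\ref{finiteQ} gives $P_i\in\F$ for all $i$, by induction. For large $i$
we have $P_i=C$, so $C\in\F$. Choose $\wec y$ in $C$ with
$C\models\psi(\wec g,\wec y)$, and choose $j$ such that $\wec y(j)$ lies in $B$.
Evaluation at $j$ maps $C$ onto $G$ and fixes $\wec g$. Since $\psi$ is positive,
$G\models\psi(\wec g,\wec y(j))$.

\medskip
\noindent\emph{Case 2: $G$ has derived length at most $4$.}
Since $M_0=P_0$, Corollary~\ref{finiteQ} gives $P_1\in\F$. The quotient $P_1/M_1$
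is finitely generated abelian. By Corollary~\ref{abelianQ} we may apply
Theorem~\ref{layer} to the group $P_1$, its subgroup $P_2$, and its normal
subgroup $M_1$.

Put $N=(G'')^{\N}$. This is a metabelian normal subgroup, and $P_2=CN$. Both $J$
and $N$ lie in $K=P_2\cap M_1$.

For the expansion we use the three sorts $P_1$, $G$ and $\N$. We name the
evaluation map $P_1\times\N\to G$, the subgroups $P_2,C,J,N\le P_1$ and $B\le G$,
and a countable family of Skolem functions for the group $G$. We also name a
function $j(\wec y)$ such that $\wec y(j(\wec y))$ lies in $B$ whenever $\wec y$
lies in $C$. The set $\Omega$ consists of the following further symbols.
\begin{enumerate}
\item Constants for the entries of $\wec g$.
\item An operation $\nu\colon P_1\to N$ such that $h\,\nu(h)^{-1}\in C$ for all
$h\in P_2$.
\item For each Skolem function $f$, an operation $f^{\#}(\wec y,\wec h)$ with
values in $J$. Its value is the sequence whose entry at $j=j(\wec y)$ is
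$f(\wec h(j))$, and whose other entries are $1$.
\end{enumerate}

Theorem~\ref{layer} gives an elementarily equivalent structure and a subgroup
$H\le P_2^*$ that lies in $\F$ and is closed under $\Omega$. Put $H_1=H\cap C^*$.
Closure under $\nu$ shows that $H=H_1(H\cap N^*)$. The subgroup $H\cap N^*$ is
metabelian and normal in $H$. So $H_1\in\F$ by Theorem~\ref{base}.

The group $H_1$ contains $\wec g$. Choose $\wec y$ in $H_1$ with
$H_1\models\psi(\wec g,\wec y)$, and put $j=j(\wec y)\in\N^*$. Evaluation at $j$ is
a homomorphism from $H_1$ onto a subgroup $E$ of $G^*$, and so
$E\models\psi(\wec g,\wec y(j))$.

For $\wec h$ in $H_1$ we have $f^{\#}(\wec y,\wec h)\in H\cap J^*\le H_1$, and this
element evaluates at $j$ to $f(\wec h(j))$. Hence $E$ is closed under the Skolem
functions, so it is an elementary subgroup of $G^*$. Thus
$G^*\models\psi(\wec g,\wec y(j))$, where $\wec y(j)$ lies in $B^*$. By elementary
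equivalence, some tuple $\wec b$ from $B$ satisfies
$G\models\psi(\wec g,\wec b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\psi$ be as in Claim~\ref{witness}. We show that there is a tuple of words
$\wec t(\wec x)$ such that
\begin{equation}\label{skolem}
\F\models\forall\wec x\,\psi(\wec x,\wec t(\wec x)).
\end{equation}
If not, then for each of the countably many tuples $\wec t$ there is a group
$G_{\wec t}\in\F$ with a tuple $\wec g_{\wec t}$ at which
$\psi(\wec x,\wec t(\wec x))$ fails. Apply Claim~\ref{witness} to
$G=\prod G_{\wec t}$ and $\wec g=(\wec g_{\wec t})_{\wec t}$. It gives
$G\models\psi(\wec g,\wec t(\wec g))$ for some $\wec t$. Projecting onto
$G_{\wec t}$ yields a contradiction.

By Lyndon's theorem, $\F$ is axiomatized by positive sentences, which we put in
prenex form. Using \eqref{skolem}, we remove the existential quantifiers of each
axiom one block at a time, from the left. The result is a universal sentence that
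holds in $\F$ and implies the axiom. So $\F$ is closed under subgroups. It is
closed under homomorphic images, and under direct products by Vaught's theorem.
By Birkhoff's theorem it is a variety.
\end{proof}

\section{An example}

In this section we prove Theorem~\ref{example}. Theorem~\ref{layer} needed the
chain condition in $\Z Q$, and this fails for the lamplighter group $Q$. We turn
that failure into a binary tree of axioms.

\subsection{\sc The formation.}
Let $\wec x=(s,t,x_1,x_2)$. For $j\geq0$ and $i=1,2$, define the words
\[
\ell_j=[s,t]^{t^j},\qquad v=[\ell_0,t]^{15},\qquad b_i=[x_i,v]^6,\qquad
\delta(y)=[y,\ell_0]^2 .
\]
For $j\geq 1$, define
\[
p_j(y,y')=\delta(y)\;\delta(y)^{\ell_j}\;\delta(y')\;
\bigl(\delta(y')^{\ell_j}\bigr)^{-1}.
\]
We suppress the dependence of all these words on $\wec x$.

To each string $\alpha\in\{+,-\}^n$ we attach a word $w_\alpha(y,\wec z)$, where
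$\wec z=(z_1,\dots,z_n)$. For the empty string, $w_\emptyset(y)=\delta(y)$. For
longer strings,
\begin{align*}
w_{\alpha+}(y,\wec z,z_{n+1})&=w_\alpha\bigl(p_{n+1}(y,z_{n+1}),\wec z\bigr),\\
w_{\alpha-}(y,\wec z,z_{n+1})&=w_\alpha\bigl(p_{n+1}(z_{n+1},y),\wec z\bigr).
\end{align*}
Let $\sigma_\alpha$ be the sentence
\[
\forall\wec x\ \exists y\ \forall\wec z\quad
\bigl[\,b_1^{\,w_\alpha(y,\wec z)},\,b_2\,\bigr]=1 .
\]
Let $\F$ be the class of solvable groups of derived length at most $5$ that
satisfy every $\sigma_\alpha$.

\begin{claim}\label{formation}
$\F$ is an axiomatic formation.
\end{claim}

\begin{proof}
The axioms are positive, so $\F$ is closed under homomorphic images. Let
$D\le G_1\times G_2$ be subdirect, with $G_1,G_2\in\F$. Fix a string $\alpha$ of
length $n$ and a tuple $\wec x$ from $D$.

Choose $y_1\in D$ whose image in $G_1$ witnesses $\sigma_{\alpha+}$ for the image
of $\wec x$. Choose $y_2\in D$ whose image in $G_2$ witnesses $\sigma_{\alpha-}$
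for the image of $\wec x$. Put $y=p_{n+1}(y_1,y_2)$. For every $\wec z$ from $D$,
\[
w_\alpha(y,\wec z)=w_{\alpha+}(y_1,\wec z,y_2)=w_{\alpha-}(y_2,\wec z,y_1).
\]
So the equation in $\sigma_\alpha$ holds in both coordinates. Hence
$D\models\sigma_\alpha$, and $D\in\F$.
\end{proof}

\subsection{\sc The group.}
All wreath products below are restricted. Let $Q=\Z_2\wr\Z$, and let
$Q_0\cong\mathbb F_2[T,T^{-1}]$ be its base group. Let $A=\mathbb F_3Q$ be the
regular right $Q$-module, and put $W=A\rtimes Q$. Let $E$ be the nonabelian group
of order $125$ and exponent $5$. Our group is
\[
G=E\wr W .
\]
It is finitely generated, and it is solvable of derived length at most $2+1+2=5$.

Let $K$ be the base group of $G$, and put $M=KA$ and $L=MQ_0$. Then $G'\le L$.
The groups $L/M$, $M/K$ and $K$ have exponents $2$, $3$ and $5$. Therefore, for
all $g,g'\in G$ and $h\in M$,
\begin{equation}\label{exponents}
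[g,g']^2\in M,\qquad [g,g']^6\in K,\qquad h^{15}=1 .
\end{equation}
In particular, in $G$ the words $b_i$ take values in $K$, and the words $\delta$,
$p_j$ and $w_\alpha$ take values in $M$.

\begin{claim}\label{member}
$G\in\F$.
\end{claim}

\begin{proof}
Fix $\alpha=(\alpha_1,\dots,\alpha_n)$ and a tuple $\wec x$ from $G$. If
$[\ell_0,t]\in M$, then $v=1$ by \eqref{exponents}. So $b_1=1$, and any $y$ will
do.

Suppose that $[\ell_0,t]\notin M$. Let $\lambda_j\in Q_0$ be the image of
$\ell_j$. Then $\lambda_0$ is nontrivial, and $t\notin L$ because $L/M$ is abelian.
In additive notation, $\lambda_j=T^{jm}\lambda_0$ for some integer $m\neq0$. So
the $\lambda_j$ are independent commuting involutions. Reading each $\alpha_j$ as
$\pm1$, we conclude that
\[
\varepsilon=(1-\lambda_0)\prod_{j=1}^n(1+\alpha_j\lambda_j)
\]
is a nonzero element of the commutative ring $\mathbb F_3Q_0$. For $1\le j\le n$
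it satisfies
\begin{equation}\label{eigen}
(1-\lambda_0)\varepsilon=(1+\alpha_j\lambda_j)\varepsilon=-\varepsilon,
\qquad (1-\alpha_j\lambda_j)\varepsilon=0 .
\end{equation}

For $g\in M$, let $\bar g$ be its image in $M/K=A$, written additively. For
$y\in M$ we have
$\overline{\delta(y)}=2\bar y(\lambda_0-1)=\bar y(1-\lambda_0)$. For arbitrary
$y,y'\in G$ we have
\[
\overline{p_j(y,y')}=\overline{\delta(y)}\,(1+\lambda_j)
+\overline{\delta(y')}\,(1-\lambda_j).
\]
Now let $y\in M$ and $z\in G$. By \eqref{eigen},
\[
\overline{p_j(y,z)}\,\varepsilon=\bar y\varepsilon\quad\text{if }\alpha_j=+,
\qquad
\overline{p_j(z,y)}\,\varepsilon=\bar y\varepsilon\quad\text{if }\alpha_j=-.
\]
Applying this for $j=n,\dots,1$, and then applying $\delta$, gives
\begin{equation}\label{robust}
\overline{w_\alpha(y,\wec z)}\,\varepsilon=-\bar y\varepsilon
\qquad\text{for all }y\in M\text{ and all }\wec z\text{ from }G.
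\end{equation}

The elements $b_1,b_2\in K$ have finite supports in $W$. Let $F$ be the finite
set of those $a\in A$ for which the supports of $b_1^{\,a}$ and $b_2$ meet. The
set $A\varepsilon$ is infinite, since it contains $q\varepsilon$ for every
$q\in Q$. Choose $y\in M$ with $-\bar y\varepsilon\notin F\varepsilon$.

By \eqref{robust}, for every $\wec z$ the element $w=w_\alpha(y,\wec z)$ satisfies
$\bar w\notin F$. Conjugation by an element of $K$ does not change supports. So
$b_1^{\,w}$ and $b_2$ have disjoint supports, and they commute. Hence
$G\models\sigma_\alpha$.
\end{proof}

\begin{claim}\label{subgroup}
The subgroup $B=KQ$ of $G$ does not satisfy $\sigma_\emptyset$.
\end{claim}

\begin{proof}
Let $s,t$ be the standard generators of $Q$, with $s\in Q_0$. Then $[\ell_0,t]$ is
an involution in $Q_0$, so $v=[\ell_0,t]\neq1$. Let $x_1,x_2$ be noncommuting
elements of the copy of $E$ at the identity coordinate of $K$. Since $K$ has
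exponent $5$, we have $b_i=x_i^{-1}x_i^{\,v}$. The identity coordinate of $b_i$ is
$x_i^{-1}$, so $[b_1,b_2]\neq1$.

For every $y\in B$ we have $\delta(y)\in B\cap M=K$. The group $K$ is nilpotent of
class $2$, so $b_1^{\,\delta(y)}$ differs from $b_1$ by a central element of $K$.
Thus $[b_1^{\,\delta(y)},b_2]=[b_1,b_2]\neq1$ for all $y\in B$.
\end{proof}

By Claims~\ref{formation}, \ref{member} and \ref{subgroup}, the axiomatic
formation $\F$ is not closed under subgroups. This proves
Theorem~\ref{example}. \qed

\end{document}
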